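# Small Resolutions of Schubert Varieties in Partial Flag Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Schubert variety of type A is determined by a matrix of non-negative integers. When all entries are positive, we classify its Mori-small and IH-small resolutions over any algebraically closed field. This covers the Grassmannian case and asymptotically all matrices of any fixed size. The resolutions are moduli spaces of graded modules over $k[x,y]$, and a combinatorial condition on ribbons decides which of these spaces are smooth. As an application we find a Schubert variety that has an IH-small resolution, but none of generalized Bott–Samelson type.

## 1. Introduction

The fibers of an IH-small resolution of a Schubert variety compute its Kazhdan–Lusztig polynomials. Zelevinsky constructed such resolutions in Grassmannians [Zel83], and Sankaran and Vanchinathan found examples in isotropic Grassmannians [SV95]. Perrin classified them for minuscule Schubert varieties over $\mathbb C$ [Per07]. Schmidt extended this to (co)minuscule Schubert varieties in every characteristic by determining all $\mathbb Q$-factorializations [Sch15].

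Less is known in other flag varieties. Billey and Warrington determined when the Bott–Samelson resolution is IH-small in type A [BW01]. Larson constructed further families and settled the existence question for $\mathrm{GL}_n$ with $n\le 6$ [Lar19]. All of these resolutions are generalized Bott–Samelson varieties, that is, towers of fibrations with Schubert varieties as fibers (see also [GM82]). Larson suggested that a Schubert variety with an IH-small resolution always has one of this form.

We replace towers by moduli spaces. Every Schubert variety of type A is the closure $X(m)$ of the set of flags in relative position $m$ to a fixed flag, where $m$ is an $r\times s$ matrix. We call $m$ **positive** if all its entries are positive. Schubert varieties in Grassmannians correspond to positive matrices with $s=2$. If the row and column sums are scaled up with $r$ and $s$ fixed, the proportion of positive matrices tends to one.

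Let $\Gamma=[1,r-1]\times[1,s-1]\subset\mathbb Z^2$. To each generic weight $\theta\in\mathbb Q^\Gamma$ we attach a projective moduli space $M_\theta$. We call $\theta$ admissible if no $\theta$-negative ribbon in $\Gamma$ becomes $\theta$-positive when moved up the diagonal (Definition 3.1).

**Theorem 4.1.** *Let $m$ be positive. The Mori-small resolutions of $X(m)$ are exactly the morphisms $M_\theta\to X(m)$ with $\theta$ generic and admissible.*

The canonical class corresponds to the weight
$$\kappa_{ij}=m_{ij}-m_{i+1,j+1}.$$
Generic weights close to $\kappa$, called refinements, play the role of Zelevinsky's neat orderings. The fiber of $M_\theta$ over a flag in the orbit $O_u$ of relative position $u$ is counted by a polynomial $f_u$, for which we give a recursion (Proposition 5.3).

**Theorem 5.4.** *Let $m$ be positive. Then $X(m)$ has a smooth minimal model if and only if $\kappa$ is admissible. These models are the $M_\theta$ for the admissible refinements $\theta$ of $\kappa$. If $2\deg f_u<\operatorname{codim}O_u$ for all $u\neq m$, they are exactly the IH-small resolutions of $X(m)$. In all other cases there is no IH-small resolution. None of these conditions depends on the field.*

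The classification contains resolutions of a new kind. In particular, Larson's expectation fails.

**Theorem 5.6.**

1. *There is a Schubert variety of type A with exactly one IH-small resolution, on which a maximal torus has infinitely many fixed points. None of its generalized Bott–Samelson resolutions is IH-small.*
2. *Every GIT quotient of $\mathbb P(H)\times\prod_i\mathrm{Gr}(a_i,H)$ by $\mathrm{SL}(H)$ without strictly semistable points is a torus fixed component of a smooth minimal model of a Schubert variety. The model is IH-small over a neighborhood of the image of this component.*

The main observation is that stability forces $xy$ to annihilate the image of every obstruction class. Graded modules over $k[x,y]/(xy)$ are sums of ribbons, so smoothness becomes combinatorial.

For a constant negative weight, $M_\theta$ is a tower of Bott–Samelson type. Iezzi realized such resolutions as quiver Grassmannians for a commutative grid [Iez25]. Our spaces are close relatives of Nakajima's graded quiver varieties [Nak04], with a stability parameter that varies freely over the grid. Reineke used perturbed stability conditions to construct small resolutions of quiver moduli [Rei15]. We also borrow the diagonal argument of [ES93] and the counting method of [Rei03].

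We do not classify singular $\mathbb Q$-factorializations, and we do not treat other Lie types. For matrices with zero entries we decide the existence of an IH-small resolution only when $\kappa$ is admissible.

Section 2 fixes notation. Section 3 introduces ribbons and the spaces $M_\theta$. Section 4 treats Mori-small resolutions and Section 5 treats IH-small resolutions.

## 2. Notation

Let $k$ be an algebraically closed field. A resolution is a projective birational morphism from a smooth variety. It is **Mori-small** if it contracts no divisor.

Let $m=(m_{ab})$ be an $r\times s$ matrix of non-negative integers with sum $N$. Fix a flag $0=E_0\subset\dots\subset E_r=V=k^N$ whose steps are the row sums of $m$, and let $P$ be its stabilizer. Let $\mathrm{Fl}$ be the variety of flags $0=F_0\subset\dots\subset F_s=V$ whose steps are the column sums.

The $P$-orbits $O_u\subset \mathrm{Fl}$ are indexed by the non-negative integer matrices $u$ with these row and column sums. We have $F\in O_u$ if and only if there is a decomposition
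$$V=\bigoplus W_{ab},\qquad \dim W_{ab}=u_{ab},\qquad E_i=\bigoplus_{a\le i}W_{ab},\qquad F_j=\bigoplus_{b\le j}W_{ab}.$$
The Schubert variety $X=X(m)$ is the closure of $O_m$. It is normal, and we put $n=\dim X$.

Write $\alpha=(1,0)$, $\beta=(0,1)$ and $\delta=(1,1)$. We give $\mathbb Z^2$ the product order and extend functions on $\Gamma$ by zero. For $d,e\in\mathbb N^\Gamma$, a weight $\theta$ and a matrix $u$, put
$$|e|=\sum e_p,\qquad\theta(e)=\sum\theta_pe_p,\qquad u(e)=\sum u_pe_p,\qquad u^+(e)=\sum u_{p+\delta}e_p,$$
$$\chi(d,e)=\sum d_p\,(e_p-e_{p+\alpha}-e_{p+\beta}+e_{p+\delta}).$$
Thus $\kappa(e)=m(e)-m^+(e)$. For a subset $A\subset\Gamma$ we write $\theta(A)=\theta(1_A)$.

The orbit $O_u$ lies in $X$ if and only if its **jump** $e_{ij}=\sum_{a\le i,\,b\le j}(u_{ab}-m_{ab})$ is non-negative on $\Gamma$. We recover $u$ by
$$u_p=m_p+e_p-e_{p-\alpha}-e_{p-\beta}+e_{p-\delta}.\tag{1}$$
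The stabilizer of a point of $O_u$ has dimension $\sum_{p\le p'}u_pu_{p'}$. Substituting (1) gives
$$u(d)=m(d)+\chi(e,d),\qquad u^+(d)=m^+(d)+\chi(d,e),\qquad \operatorname{codim}_XO_u=m(e)+m^+(e)+\chi(e,e).\tag{2}$$

A weight $\theta$ is **generic** if $\theta(e)\ne0$ for all non-zero $e\in\{0,\dots,N\}^\Gamma$. A **refinement** of $\kappa$ is a generic weight that has the same sign as $\kappa$ on each such $e$ with $\kappa(e)\neq0$.

## 3. Preliminaries

### 3.1. Ribbons

**Definition 3.1.**

1. A **ribbon** is a non-empty path in $\Gamma$ with steps $\alpha$ and $-\beta$.
2. A ribbon is **$\theta$-negative** if $\theta(A)<0$ for each of its non-empty upper subsets $A$. It is **$\theta$-positive** if $\theta(A)>0$ for each of its non-empty lower subsets $A$.
3. A weight $\theta$ is **admissible** if there are no ribbons $R$ and $R+l\delta$ with $l\ge1$ such that the first is negative and the second is positive.

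Connected upper subsets of a negative ribbon are negative, and connected lower subsets of a positive ribbon are positive. In any ribbon, a lower subset that is minimal with $\theta(A)<0$ is connected and negative. Dually, an upper subset that is minimal with $\theta(A)>0$ is a positive ribbon.

**Example 3.2.** If $s=2$, every weight is admissible. If $r=s=3$, a weight is admissible unless $\theta_{11}<0<\theta_{22}$. Any weight with $\theta_p\ge\theta_{p+\delta}$ whenever $p,p+\delta\in\Gamma$ is admissible. In particular, the constant weight $-1$ is generic and admissible.

**Lemma 3.3.**

1. *If $\theta$ is generic and not admissible, there is a negative ribbon $R$ such that $R+\delta$ is a positive ribbon.*
2. *The weight $\kappa$ is admissible if and only if it has an admissible refinement.*

*Proof.* (1) Choose a negative ribbon $R$ and a positive ribbon $R+l\delta$ with $l\geq 1$ minimal. If $l>1$, then $R+\delta$ is not positive. As $\theta$ is generic, $R+\delta$ has a lower subset $A$ that is a negative ribbon. But $A+(l-1)\delta$ is positive, which contradicts minimality.

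(2) Strict inequalities pass to refinements, so one direction is clear. Assume that $\kappa$ is admissible. For this proof, extend $\kappa$ outside $\Gamma$ by a constant larger than $\sum_\Gamma|\kappa_p|$. Let $\theta$ be a sufficiently small generic perturbation of
$$p\mapsto\sum_{j=0}^r\varepsilon^j\kappa_{p-j\delta},\qquad 0<\varepsilon\ll1.$$
It refines $\kappa$. For $\emptyset\neq A\subset\Gamma$, the sign of $\theta(A)$ is that of the first non-zero term of the sequence $\kappa(A-j\delta)$.

Let $R$ be a $\theta$-positive ribbon. We claim that $\kappa(A-j\delta)\ge0$ for all lower subsets $A\subset R$ and all $j\ge0$. This implies $\theta(R-l\delta)>0$ whenever $l\geq 1$ and $R-l\delta\subset\Gamma$, so $\theta$ is admissible.

Suppose that $A$ is minimal such that $\kappa(A-j\delta)<0$ for some $j$. Then $A-j\delta$ is a $\kappa$-negative ribbon in $\Gamma$. Since $\theta(A)>0$, there is $i<j$ with $\kappa(A-i\delta)>0$. Hence $A-i\delta$ has an upper subset $B$ that is a $\kappa$-positive ribbon. But $B-(j-i)\delta$ is $\kappa$-negative, a contradiction. ∎

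A **module** is a finite-dimensional $\mathbb Z^2$-graded $k[x,y]$-module, where $\deg x=\alpha$ and $\deg y=\beta$. Put $A[\delta]_p=A_{p-\delta}$. The groups $\operatorname{Ext}^i(A,B)$ are the cohomology of the Koszul complex
$$\bigoplus_p\operatorname{Hom}(A_p,B_p)\to\bigoplus_p\operatorname{Hom}(A_p,B_{p+\alpha}\oplus B_{p+\beta})\to\bigoplus_p\operatorname{Hom}(A_p,B_{p+\delta}).\tag{3}$$
So $\chi$ is the Euler form, and dualizing gives $\operatorname{Ext}^2(A,B)^*=\operatorname{Hom}(B,A[\delta])$.

A module is **interior** if it is supported in $\Gamma$. An interior module is **negative** if $\theta(\dim B)<0$ for all non-zero submodules $B$. It is **positive** if $\theta(\dim B)>0$ for all non-zero quotients $B$. Every map from a positive module to a negative one is zero.

A ribbon $R$ defines a module $k_R$, with $k$ at each point of $R$ and identity maps between neighbors. Its submodules correspond to upper subsets, so the two uses of "negative" and "positive" agree.

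**Lemma 3.4.** *Let $\theta$ be admissible. If $A$ is negative and $B$ is positive, then $\operatorname{Hom}(B,A[\delta])=0$.*

*Proof.* The image of a non-zero map is $Q[\delta]$ for a submodule $Q\subset A$. Then $Q$ is negative and $Q[\delta]$ is positive. Multiplication by $xy$ is a map $Q[\delta]\to Q$, so it vanishes.

Graded modules over $k[x,y]/(xy)$ with support in $\Gamma$ are modules over a string algebra. They are therefore sums of string and band modules [BR87]. Here the strings are the ribbons. There are no bands, because $i-j$ is strictly monotone along a string. Thus $Q$ has a summand $k_R$. Then $R$ is negative and $R+\delta$ is positive, a contradiction. ∎

### 3.2. Factorizations

The variety $X$ is defined by upper bounds on the ranks of the maps $F_j\to V/E_i$. We resolve it by factoring all these maps simultaneously.

**Definition 3.5.** A **factorization** over $F\in\mathrm{Fl}$ is a module $C$ supported in $[0,r-1]\times[1,s]$ such that

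1. its top row $j=s$ is $V=V/E_0\to V/E_1\to\dots\to V/E_{r-1}$,
2. on its left column $i=0$, the maps $C_{0j}\to V$ are injective with image $F_j$.

Isomorphisms of factorizations are required to be the identity on the top row.

A submodule of $C$ with zero top row is interior. We write $S(C)$ for the largest one, so $S(C)_{ij}=\ker(C_{ij}\to V/E_i)$. Let $C^\circ$ be the submodule generated by the left column. Then $T(C)=C/C^\circ$ is the largest interior quotient. We call $C$ **stable** if $S(C)$ is negative and $T(C)$ is positive.

The smallest factorization over $F$ is $G=G(F)$, where $G_{ij}=(F_j+E_i)/E_i$. Every factorization over $F$ has a filtration with successive quotients
$$S(C)\cap C^\circ,\qquad G,\qquad T(C).\tag{4}$$
We have $G=\bigoplus W_{ab}\otimes G^{ab}$, where $G^{ab}$ is the cyclic module with support $[0,a-1]\times[b,s]$. The minimal free resolution of $G^{ab}$ has its generator in degree $(0,b)$, its relations in degrees $(a,b)$ and $(0,s+1)$, and its syzygy in degree $(a,s+1)$. This resolution and its dual show that, for interior $A$,
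$$\operatorname{Ext}^1(G,A)=\bigoplus_p\operatorname{Hom}(W_p,A_p),\qquad\operatorname{Ext}^1(A,G)=\bigoplus_p\operatorname{Hom}(A_p,W_{p+\delta}),\tag{5}$$
and that the corresponding groups $\operatorname{Hom}$ and $\operatorname{Ext}^2$ vanish.

If $0\to A\to C\to G\to0$ has class $(I_p)$, then $S(C)=A$, and $T(C)$ is the quotient of $A$ by the submodule generated by the images of the $I_p$. Dually, if $0\to G\to C\to A\to0$ has class $(J_p)$, then $S(C)$ is the largest submodule of $A$ killed by all $J_p$.

Let $c_{ij}=\sum_{a>i,\,b\le j}m_{ab}$. If $F\in O_u$ has jump $e$, then $\dim G(F)=c-e$. So a factorization $C$ of dimension $c$ lies over a point of $X$, and the dimension vectors of $S(C)$ and $T(C)$ are at most the jump.

**Proposition 3.6.** *Let $\theta$ be generic. The stable factorizations of dimension $c$ have a projective fine moduli space $M_\theta$ with a $P$-equivariant morphism $\pi:M_\theta\to\mathrm{Fl}$. It has the following properties.*

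1. *The $\mathbb Q$-line bundle $L_\theta=\bigotimes_{p\in\Gamma}(\det C_p)^{-\theta_p}$ is $\pi$-ample, and $\pi$ is an isomorphism over $O_m$.*
2. *Write $\bar C$ for the quotient of $C$ by its top row. For stable $C$ and $C'$,*
$$\operatorname{Hom}(\bar C,C')=0,\qquad\operatorname{Ext}^2(\bar C,C')^*=\operatorname{Hom}(T(C'),S(C)[\delta]).$$
3. *The tangent space at $C$ is $\operatorname{Ext}^1(\bar C,C)$, of dimension $n+\dim\operatorname{Ext}^2(\bar C,C)$. Every component of $M_\theta$ has dimension at least $n$. Every open subset of dimension $n$ is a local complete intersection.*

*Proof.* Replace the top row by a vertex $\infty$ of dimension one, with $\dim V/E_i$ arrows from $(i,s-1)$ to $\infty$. This gives an acyclic quiver with relations. Give weight $\theta$ to $\Gamma$ and a large weight $\Lambda$ to the other vertices of the left column. Give $\infty$ the weight that makes the total zero.

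Consider King's condition that all proper non-zero subrepresentations have negative weight. Since $\Lambda$ is large, it says that the left column injects into $V$, that interior submodules are negative, and that interior quotients are positive. Genericity excludes strictly semistable points. By [Kin94] we obtain a projective fine moduli space on which $L_\theta\otimes\bigotimes_j(\det F_j)^{-\Lambda}$ is ample.

The image of a map $\bar C\to C'$ is an interior submodule of $C'$ and a quotient of $C$, so it is zero. A map $C'\to\bar C[\delta]$ kills the left column and therefore factors through $T(C')$. Its image is $Q[\delta]$, where $Q\subset\bar C$ is supported in the rows $j\le s-2$. Hence $Q$ is a submodule of $C$ and lies in $S(C)$. This proves (2).

The space $M_\theta$ is a free quotient of an open subset of the scheme defined by $xy=yx$. For the pair $(\bar C,C)$, the three terms of the complex (3) are the Lie algebra of the group, the space of variables and the space of equations. The differentials are the derivatives of the action and of the equations. This proves the third assertion with the constant $-\chi(\dim\bar C,c)$ in place of $n$.

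Over $F\in O_m$ the only point is $G(F)$, which has $S=T=0$. So $M_\theta$ is smooth there, the section $F\mapsto G(F)$ is inverse to $\pi$, and the constant equals $n$. ∎

## 4. Mori-Small Resolutions

If $Y\to X$ is a Mori-small resolution, its exceptional locus lies over the singular locus of $X$. So $Y$ contains $O_m$. We will see that the complement has codimension at least two when $m$ is positive, so that $L_\theta$ extends uniquely to $Y$.

**Theorem 4.1.** *Let $m$ be positive. If $\theta$ is generic and admissible, then $M_\theta\to X$ is a Mori-small resolution. Conversely, let $Y\to X$ be a Mori-small resolution. Then $L_\theta$ is relatively ample on $Y$ for some generic $\theta$. Every such $\theta$ is admissible, and $Y\cong M_\theta$ over $X$.*

We treat admissible and non-admissible weights separately.

**Proposition 4.2.** *Let $\theta$ be generic and admissible. Then $M_\theta\to X$ is a resolution for every $m$. If $m$ is positive, then $M_\theta\setminus O_m$ has codimension at least two, and the classes $\det C_{ij}$ with $0\le i<r$ and $1\le j<s$ form a basis of $\operatorname{Pic}(O_m)$.*

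*Proof.* Put $M=M_\theta$. By Lemma 3.4 and Proposition 3.6, $M$ is smooth of pure dimension $n$. For the same reason the spaces $\operatorname{Ext}^1(\bar C,C')$ form a vector bundle $\mathcal E$ of rank $n$ on $M\times M$.

Push out the extension $C$ of $\bar C$ along the inclusion of the top row in $C'$. This defines a section of $\mathcal E$. It vanishes exactly when the identity of the top row extends to a map $C\to C'$. The kernel and cokernel of such a map are interior and have the same dimension vector. One is negative and the other is positive, so both vanish. Thus the zero set is the diagonal, and
$$c_n(\mathcal E)=\sum\mu_i[\Delta_{M_i}],\qquad\mu_i>0,$$
where the $M_i$ are the connected components of $M$.

By (3), this class is a polynomial in the Chern classes of the $C_p$ and $C'_p$. Apply it as a correspondence to $\gamma\in A^*(M)_{\mathbb Q}$. We find that $\sum\mu_i\gamma|_{M_i}$ is a polynomial in the Chern classes of the $C_p$. In degree zero this shows that $M$ is connected, so it is a resolution. In degree one it shows that the $\det C_{ij}$ span $\operatorname{Pic}(M)_{\mathbb Q}$.

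Now let $m$ be positive. The stabilizer $P_F$ of $F\in O_m$ is connected with Levi factor $\prod\mathrm{GL}(W_{ab})$. Since $\operatorname{Pic}(P)=0$, the group $\operatorname{Pic}(O_m)$ is the character group of $P_F$ modulo that of $P$. It has the basis $\det W_{ab}$ with $b<s$. The classes $\det C_{ij}=\bigotimes_{a>i,\,b\le j}\det W_{ab}$ form another basis.

Consequently $\operatorname{Pic}(M)_{\mathbb Q}\to\operatorname{Pic}(O_m)_{\mathbb Q}$ is injective. A prime divisor on a projective variety is not torsion, so none lies in $M\setminus O_m$. ∎

**Proposition 4.3.** *Let $m$ be positive, and let $\theta$ be generic but not admissible. Then $M_\theta$ has an irreducible, normal and singular open subset $U\supset O_m$ in which $U\setminus O_m$ has codimension at least two.*

*Proof.* By Lemma 3.3 there is a negative ribbon $R$ such that $R+\delta$ is positive. Define
$$U=\{C\in M_\theta\mid\dim S(C)\le1_R,\ \dim T(C)\le1_{R+\delta}\}.$$
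This set is open by semicontinuity.

Let $C\in U$ lie over $F\in O_u$ with jump $e\ne0$. Write $S=S(C)$ and $T=T(C)$, with dimension vectors $d$ and $t$. There are only finitely many possibilities for $S$ and $T$. Their supports are disjoint, so $S\subset C^\circ$ and $e=d+t$.

Comparable points of a ribbon share a row or a column. So no point of $R+\delta$ is less than or equal to a point of $R$, and the complex (3) for $(T,S)$ is zero. By (4) and (5), the factorizations over $F$ with given $S$ and $T$ depend on $u(d)+u^+(t)$ parameters. The extension classes are not both zero, and rescaling them preserves the isomorphism class. This removes at least one parameter.

By (2), the corresponding locus in $U$ has dimension at most $n-\nu$, where
$$\nu=m(t)+m^+(d)+\chi(d,t)+1.$$
Positivity of $m$ gives $m(t)+m^+(d)\ge|e|$. A negative term of $\chi(d,t)$ comes from points $p\in\operatorname{supp}d$ and $p'\in\operatorname{supp}t$ with $p'-p\in\{\alpha,\beta\}$. It determines the edge of $R$ from $p'-\delta$ to $p$. These edges are distinct, and their ends lie in the set $\operatorname{supp}d\cup(\operatorname{supp}t-\delta)$ of size at most $|e|$. As $R$ is a path, $\chi(d,t)\ge1-|e|$. Hence $\nu\ge2$.

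By Proposition 3.6, $U$ is irreducible and a local complete intersection. It is smooth in codimension one, so it is normal.

It remains to find a singular point. Put $e=1_R+1_{R+\delta}$ and define $u$ by (1). Suppose that $e_{p-\alpha}=e_{p-\beta}=1$. Then $R$ meets the diagonal of $p$ in a point $p_0$, whose predecessor in $R$ is $p_0-\alpha$ or $p_0+\beta$. So $p\in\{p_0,p_0+\delta,p_0+2\delta\}$, and $e_p+e_{p-\delta}\ge1$. It follows that $u_p\ge m_p-1\ge0$ for all $p$, and we may choose $F\in O_u$. Formula (1) also gives $W_p\ne0$ for the minimal points $p$ of $R$, and $W_{p+\delta}\ne0$ for the maximal points $p$ of $R+\delta$.

Choose a class in $\operatorname{Ext}^1(G,k_R)$ that is non-zero at every minimal point. The extension $C^\circ$ is generated by its left column. Next choose a class in
$$\operatorname{Ext}^1(k_{R+\delta},C^\circ)=\operatorname{Ext}^1(k_{R+\delta},G)$$
that is non-zero at every maximal point. The resulting factorization $C$ has $S(C)=k_R$ and $T(C)=k_{R+\delta}$. So it is stable and lies in $U$. Since $T(C)\cong S(C)[\delta]$, its tangent space has dimension greater than $n$. ∎

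*Proof of Theorem 4.1.* The first assertion is Proposition 4.2. Applied to the weight $-1$, it shows that $X\setminus O_m$ has codimension at least two. So the same holds for $Y\setminus O_m$, and $\operatorname{Pic}(Y)=\operatorname{Pic}(O_m)$. The classes $\det C_{0j}=\det F_j$ come from $X$. Since relative ampleness is an open condition, $L_\theta$ is relatively ample on $Y$ for some generic $\theta$.

Fix any such $\theta$. After twisting a power of $L_\theta$ by an ample bundle from $\mathrm{Fl}$, we obtain a line bundle $L$ on $O_m$ with ample extensions to both $Y$ and $M_\theta$.

Suppose that $\theta$ is not admissible, and let $C\in U$ be the singular point of Proposition 4.3. Choose a section $f$ of a power of $L$ on $M_\theta$ whose non-vanishing locus $U_f$ contains $C$ and lies in $U$. The restriction of $f$ to $O_m$ extends to $Y$. The non-vanishing loci $U_f$ and $Y_f$ are normal and affine, and they agree outside subsets of codimension two. So they are isomorphic, which contradicts the smoothness of $Y$.

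Therefore $\theta$ is admissible. Both $Y$ and $M_\theta$ are then $\operatorname{Proj}\bigoplus_jH^0(O_m,L^j)$. ∎

An isomorphism over $X$ between two of these resolutions identifies their universal modules, since it does so on $O_m$. Hence two generic admissible weights give the same resolution if and only if they have the same stable factorizations of dimension $c$.

## 5. IH-Small Resolutions

**Definition 5.1.** A resolution $\pi:Y\to X$ is **IH-small** if, for all $l>0$, the locus in $X$ with fibers of dimension $l$ has codimension greater than $2l$. It is a **smooth minimal model** if $K_Y$ is $\pi$-nef.

The first part of the next lemma is due to Totaro over $\mathbb C$ [Tot00, Proposition 8.3]. We include the argument because we need it in every characteristic.

**Lemma 5.2.**

1. *Every IH-small resolution is a smooth minimal model.*
2. *If $X$ has a Mori-small (respectively IH-small) resolution, then every smooth minimal model of $X$ is Mori-small (respectively IH-small).*

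*Proof.* (1) Suppose that $K_Y$ is not $\pi$-nef. Mori's cone theorem gives a $K_Y$-negative extremal ray contracted by $\pi$. A rational curve $\ell$ of minimal degree in this ray moves in an unsplit family of dimension at least $n-K_Y\cdot\ell-3\ge n-2$. By bend and break, only finitely many members pass through two distinct points. These facts hold in every characteristic [Kol96].

So the complement of the diagonal in $Y\times_XY$ has dimension at least $n$. For an IH-small resolution of a normal variety it has smaller dimension.

(2) Let $Y$ be a smooth minimal model and $Y'$ any resolution. It suffices to show that over each scheme point $\eta\in X$ the fiber of $Y$ has at most the dimension of the fiber of $Y'$.

Let $Z\subsetneq Y$ be the closure of a component of the fiber. Blowing up $Z$ defines a valuation of log discrepancy $\operatorname{codim}Z$. Since $K_Y$ is relatively nef, the negativity lemma shows that its log discrepancy on $Y'$ is not larger. As $Y'$ is smooth, this log discrepancy is at least the codimension of the center $Z'\subset Y'$. Thus $\dim Z'\ge\dim Z$, and both map onto the closure of $\eta$. ∎

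We now count the points of the fibers. Fix a generic admissible $\theta$, and a flag $F\in O_u$ over $\mathbb F_q$ with jump $e$. For $d\le e$ we use two known quantities.

First, let $g_u(d)$ be the number of families of subspaces $V_{ij}\subset E_i\cap F_j$ of codimension $d_{ij}$ that increase with $(i,j)\in\Gamma$. It counts chains of partial flags subject to conditions on consecutive relative positions. So it is a polynomial in $q$, given by the structure constants of [BLM90].

Second, let $a(d)=\sum1/|\operatorname{Aut}A|$, summed over the interior modules of dimension $d$. Separating the rows gives
$$a(d)=\sum_{A_1,\dots,A_{s-1}}\frac{\prod_j|\operatorname{Hom}(A_j,A_{j+1})|}{\prod_j|\operatorname{Aut}A_j|}.$$
Here $A_j$ runs over the sums of interval modules of dimension $(d_{1j},\dots,d_{r-1,j})$. This is a rational function of $q$.

Define $a^\pm(d)$ by $a^\pm(0)=1$, by $a^\pm(d)=0$ if $\pm\theta(d)<0$, and by
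$$a(d)=\sum_{d'+t=d}q^{-\chi(d',t)}a^-(d')\,a^+(t).\tag{6}$$
Then define $f_u(d)$ by
$$\sum_{d'+t=d}q^{u(t)-\chi(d',t)}f_u(d')\,a^+(t)=\sum_{d'+t=d}q^{u^+(t)-\chi(t,d')}g_u(d')\,a^+(t).\tag{7}$$
Both recursions have unique solutions. Put $f_u=f_u(e)$.

**Proposition 5.3.** *The function $f_u$ is a polynomial, and $f_u(q)$ is the number of $\mathbb F_q$-points of the fiber of $M_\theta$ over $F$. Over every algebraically closed field this fiber has dimension $\deg f_u$.*

*Proof.* An interior module of dimension at most $e$ has a largest positive submodule, and the quotient is negative because $\theta$ is generic. This submodule is canonical, so positivity and negativity can be tested over $\mathbb F_q$.

If $\operatorname{Ext}^2(A,B)=0$, the extensions of $A$ by $B$, weighted by their automorphisms, are counted by
$$\frac{q^{-\chi(\dim A,\dim B)}}{|\operatorname{Aut}A|\,|\operatorname{Aut}B|}.$$
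By Lemma 3.4 this applies when $A$ is negative and $B$ is positive. So the weighted numbers of positive and negative modules satisfy (6), and they equal $a^+$ and $a^-$.

We count in two ways the factorizations $C$ over $F$ of dimension $\dim G+d$ for which $T(C)$ is positive.

First, $C$ is an extension of $T=T(C)$ by $C^\circ$. The modules $C^\circ$ have the form $(F_j/V_{ij})$ and are counted by $g_u$. We have $\operatorname{Ext}^2(T,C^\circ)^*=\operatorname{Hom}(C^\circ,T[\delta])=0$, because $C^\circ$ is generated by its left column. With (5) this gives the right side of (7).

Second, $C$ is uniquely an extension of a stable factorization $C'$ by a positive module $A$, namely the largest positive submodule of $S(C)$. Every such extension has positive $T(C)$. Any map $A\to C'[\delta]$ lands in $S(C')[\delta]$, so $\operatorname{Ext}^2(C',A)=0$ by Lemma 3.4. Stable factorizations have no automorphisms. We obtain the left side of (7), with the number of stable factorizations in place of $f_u(d')$. So these numbers agree.

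A rational function with integer values at all prime powers is a polynomial. Its degree is the fiber dimension in every positive characteristic by the Lang–Weil estimate. The stable locus is defined over $\mathbb Z$, so the same follows in characteristic zero. ∎

**Theorem 5.4.** *Let $m$ be positive.*

1. *The smooth minimal models of $X(m)$ are exactly the $M_\theta$ for the admissible refinements $\theta$ of $\kappa$. They exist if and only if $\kappa$ is admissible.*
2. *The variety $X(m)$ has an IH-small resolution if and only if $\kappa$ is admissible and, for one or equivalently every admissible refinement,*
$$2\deg f_u<m(e)+m^+(e)+\chi(e,e)$$
*holds for all orbits $O_u\subset X(m)$ with jump $e\ne0$. In this case the IH-small resolutions are exactly the smooth minimal models.*

*In particular, their existence does not depend on $k$.*

*Proof.* Let $\theta$ be generic and admissible. The tangent bundle of $M_\theta$ is the middle cohomology of (3) for $(\bar C,C)$. For $p\in\Gamma$, the coefficient of $c_1(C_p)$ in its first Chern class is
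$$(c_{p-\alpha}+c_{p-\beta}-c_{p-\delta})-(c_{p+\alpha}+c_{p+\beta}-c_{p+\delta})=(c_p+m_p)-(c_p+m_{p+\delta})=\kappa_p.$$
The other terms come from $X$. So $K_{M_\theta}$ is numerically equivalent to $L_\kappa$ over $X$.

If $\theta$ refines $\kappa$, then $\kappa+\varepsilon\theta$ defines the same stability as $\theta$ for all rational $\varepsilon>0$. Thus $L_\kappa$ is a limit of relatively ample classes, and $M_\theta$ is a minimal model.

Conversely, a smooth minimal model $Y$ is Mori-small by Lemma 5.2. Hence $Y=M_{\theta'}$ for some $\theta'$. For small $\varepsilon>0$ the weight $\theta=\kappa+\varepsilon\theta'$ refines $\kappa$, and $L_\theta$ is relatively ample on $Y$. By Theorem 4.1, $\theta$ is admissible and $Y=M_\theta$.

Lemma 3.3 completes the first part. The second part follows from Lemma 5.2, Proposition 5.3 and (2). ∎

When $M_\theta$ is IH-small, the $f_u$ are the Kazhdan–Lusztig polynomials of $X(m)$, by the trace formula and [KL80]. If $m$ has zero entries and $\kappa$ is admissible, the same proof shows that $M_\theta$ is a smooth minimal model for every admissible refinement. The inequalities above then still decide whether an IH-small resolution exists.

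The inequalities hold automatically when $\kappa$ is large.

**Lemma 5.5.** *Let $\theta$ be an admissible refinement of $\kappa$. If the jump $e$ of $O_u$ satisfies $|\kappa(e)|>4|e|^2$, then $2\deg f_u<\operatorname{codim}O_u$.*

*Proof.* Consider the part of the fiber where the outer terms of (4) have dimensions $d$ and $t$. Stability gives $\kappa(d)\le0\le\kappa(t)$. The two outer modules and the cocycles between them involve at most $\sum e_p(e_{p+\alpha}+e_{p+\beta})\le|e|^2/2$ parameters. By (5) and (2), the extensions with $G$ involve
$$u(d)+u^+(t)\le m(d)+m^+(t)+|e|^2$$
further parameters. Also $\operatorname{codim}O_u\ge m(e)+m^+(e)-|e|^2$. So the codimension exceeds twice the dimension of this part by at least
$$\kappa(t)-\kappa(d)-4|e|^2\ge|\kappa(e)|-4|e|^2>0.\qquad∎$$

**Theorem 5.6.**

1. *There is a Schubert variety of two-step flags with exactly one IH-small resolution, on which a maximal torus has infinitely many fixed points. The same holds for its preimage in the complete flag variety. No generalized Bott–Samelson resolution of either variety is IH-small.*
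2. *Let $Z$ be a non-empty GIT quotient of $\prod_{i=0}^l\mathrm{Gr}(a_i,H)$ by $\mathrm{SL}(H)$, with $a_0=1$ and without strictly semistable points. Then $Z$ is a torus fixed component of a smooth minimal model of some $X(m)$. The model is IH-small over a neighborhood of the image of $Z$.*

*Proof.* (1) Let $h=100$ and
$$m=\begin{pmatrix}h^5+1&1&1\\1&1&h+1\\1&h+1&3h^5+1\\1&h+1&h^3+h+1\end{pmatrix},\qquad\kappa=\begin{pmatrix}h^5&-h\\-h&-3h^5\\-h&-h^3\end{pmatrix}.$$
A positive ribbon must contain $(1,1)$, so $\kappa$ is admissible.

A jump $e_{ij}$ is bounded by both $\sum_{a>i,\,b\le j}m_{ab}$ and $\sum_{a\le i,\,b>j}m_{ab}$. Hence
$$e_{12},e_{31}\le1,\qquad e_{11},e_{21}\le2,\qquad e_{22},e_{32}\le h+2.$$
Let $e\neq0$ satisfy these bounds. If $e_{11}=e_{22}=e_{32}=0$, then $|\kappa(e)|\ge h$ and $|e|\le4$. Otherwise $|\kappa(e)|\ge h^3$ and $|e|\le2h+10$. In both cases $|\kappa(e)|>4|e|^2$.

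So all weights near $\kappa$ define the same space $M$, and $M$ is IH-small by Lemma 5.5. Its canonical class is relatively ample, so it is the only smooth minimal model. Both properties are preserved by pulling back to the complete flag variety.

Define a module $A$ with $A_{21}=k^2$ and $A_{11}=A_{12}=A_{22}=A_{31}=k$. The map $A_{11}\to A_{21}$ is the diagonal. The maps $A_{21}\to A_{31}$ and $A_{21}\to A_{22}$ are the two projections. The maps $A_{11}\to A_{12}\to A_{22}$ are identities. Then $\operatorname{End}A=k$. The module $A$ is negative, since a submodule containing $A_{11}$ contains $A_{22}$.

For $e=\dim A$, formula (1) gives
$$u=m+\begin{pmatrix}1&0&-1\\1&-1&0\\-1&0&1\\-1&1&0\end{pmatrix}\ge0.$$
Choose $F\in O_u$, a basis of $V$ adapted to the $W_{ab}$, and a basis vector $w\in W_{21}$. For $z\ne0,1$, let $C_z$ be the extension of $G(F)$ by $A$ whose class sends $w$ to $(1,z)\in A_{21}$ and all other basis vectors to zero.

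The module $T(C_z)$ is generated in degree $(1,1)$ and vanishes in degree $(2,2)$, so it is positive. Hence $C_z\in M$. These points are distinct because $\operatorname{End}A=k$. They are fixed by the diagonal torus, which we let act on $A$ with the weight of $w$. They lift to fixed points over the complete flag variety.

A generalized Bott–Samelson variety embeds equivariantly into a product of flag varieties. So it has only finitely many fixed points.

(2) Let $\lambda_i>0$ be the weights of the linearization. Take $r=s=l+3$ and $p_i=(i+1,l+1-i)$. The points $p_i+\beta$, $p_i+\delta$ and $p_i+\alpha$ form a ribbon $R$. Let $e$ be $a_i$ at $p_i$, $\dim H$ on $R$, and zero elsewhere. Put
$$\theta_1(d)=\sum_{p\to p'\text{ in }R}(d_p-d_{p'}),\qquad\theta_2(d)=\sum_i\lambda_i\,(d_{p_i}\dim H-a_id_{p_0+\delta}),$$
and $\tilde\theta=\Lambda\theta_1+\theta_2$ with $\Lambda\gg0$. Note that $\tilde\theta(e)=0$.

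Let $A$ be a module of dimension $e$ with $\tilde\theta\le0$ on all submodules. Then $\theta_1\le0$ on all submodules, so every interval summand of $A|_R$ has $\theta_1=0$. An interval that contains the first point of $R$ and has $\theta_1=0$ is all of $R$. So all maps within $R$ are isomorphisms, and $A$ amounts to a collection of maps $A_{p_i}\to H$.

For such a module the submodules with $\theta_1=0$ are those that are constant along $R$. The condition on $\theta_2$ says that the maps $A_{p_i}\to H$ are injective and satisfy Mumford's semistability criterion. Thus these modules $A$ are parametrized by $Z$, and $\tilde\theta<0$ on their proper non-zero submodules.

On the support of $e$, choose $\kappa'$ close to $\tilde\theta$ such that $\kappa'(e)<0$ and $\kappa'(d)\ne0$ for $0\ne d\le e$. As $\kappa'_{p_i}>0>\kappa'_{p_i+\delta}$, we can extend $\kappa'$ to a weight that decreases along all diagonals. Choose $m$ with large entries such that $\kappa$ is a large multiple of $\kappa'$. Then $\kappa$ is admissible, and $e$ is the jump of an orbit $O_u$ with $u_{p_0}>0$. By Lemma 5.5, any smooth minimal model $M$ is IH-small over the open set of flags with jump at most $e$.

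Choose $F\in O_u$, an adapted basis, and a basis vector $w\in W_{p_0}$. A torus fixed factorization is the sum of its weight spaces. Consider the fixed points over $F$ for which the whole excess over $G(F)$ has the weight of $w$. They form an open and closed subset of the fixed locus.

Since $e_{p_0-\delta}=0$, (4) and (5) show that these points are extensions of $G(F)$ by a module $A$ of dimension $e$. The class is a vector $I\in A_{p_0}\cong k$. Such an extension is stable if and only if $I\ne0$ and $A$ is one of the modules above. The scalar automorphisms of $A$ absorb $I$. These identifications hold in families, so this part of the fixed locus is $Z$. ∎
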